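\documentclass[11pt,a4paper,fleqn]{scrartcl}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\de}{\partial}
\newcommand{\h}{\,d\mathcal H^{n-1}}

\begin{document}
\title{A short proof of an optimal insulation inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textsc{Abstract.}
A conductor $D$, kept at temperature $1$, is covered with an insulating layer
of constant thickness. Della Pietra, Nitsch and Trombetti proved that the heat
dispersion is largest for the disk among connected planar domains of given
perimeter, and for the ball among convex domains of $\R^n$ of given
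quermassintegral $W_{n-1}$. Their proof relies on the Steiner inequality for
nonconvex sets and on the Aleksandrov--Fenchel inequalities. We give a short
proof which assumes neither. In the plane it comes down to the fact that a
connected graph with $m$ edges has at most $m+1$ vertices, and in higher
dimension to the inequality between the arithmetic and the harmonic mean.
\end{abstract}

\section{Introduction}

The heat that a warm body loses through a coat of insulator depends on the
shape of the body, and can seldom be computed exactly. It is therefore useful
to bound it by a quantity which is easy to measure, such as the perimeter or
the mean width. This paper gives a simple proof of the sharp bounds for a coat
of constant thickness.

Let the body be a nonempty bounded connected open set $D\subset\R^n$, $n\ge2$,
and let $\Omega=D+\delta B$, where $B$ is the open unit ball and $\delta>0$ is
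the thickness of the insulator. Given $\beta>0$, the heat dispersion of $D$ is
\begin{equation}\label{disp}
I_{\beta,\delta}(D)=\inf\left\{\int_\Omega|\nabla\varphi|^2dx
+\beta\int_{\de^*\Omega}\varphi^2\h :\ \varphi\in H^1(\R^n),\
\varphi\ge1\text{ in }\bar D\right\},
\end{equation}
where $\de^*\Omega$ is the reduced boundary. Della Pietra, Nitsch and Trombetti
\cite[Theorems 3.1 and 4.1]{dnt} proved that
\[
I_{\beta,\delta}(D)\le I_{\beta,\delta}(D^*)
\]
in two cases: when $D$ is planar with piecewise $C^1$ boundary and $D^*$ is the
disk with the same perimeter, and when $D$ is convex and $D^*$ is the ball with
the same quermassintegral $W_{n-1}$.

Their method was extended to the $p$-Laplacian in \cite{ba}, and the convex
case was recently taken up again in \cite{jx}. These proofs use a test function
of the distance from $D$, a device familiar from \cite{ps,pw}. The difficulty
is then to estimate the perimeter of $D+tB$, and this is done by quotation. In
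the plane one quotes the Steiner inequality for nonconvex sets, which is
classically obtained by following the parallel curves, with their corners and
changes of topology, as $t$ grows (see \cite{sn,ha}, and \cite{gu} for recent
related results). For convex sets one quotes the Steiner formula and the
Aleksandrov--Fenchel inequalities. We keep the test function, and replace each
of the two quotations by a short direct argument.

In Section \ref{sec:red} we carry out the reduction to perimeters. The idea is
that of \cite{dnt}, but we need neither the existence nor the symmetry of a
minimizer.

In Section \ref{sec:plane} we treat the planar case. We rule the plane with
equally spaced lines, as in Buffon's needle problem, and count the chords of
$D$ and of $D+tB$. Only one value of $t$ is involved, and there is no
approximation, no curvature and no separate discussion of holes. The argument
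covers every domain of finite perimeter. We do not know an earlier occurrence
of it.

In Section \ref{sec:n} we treat convex domains. We average the rotated copies
of a convex set against the heat kernel of $SO(n)$, and observe that the
perimeter can only grow with time. The ingredients of this section are known.
Rounding a body by rotation means is due to Hadwiger (see
\cite[Section 3.3]{schn}). Up to scaling, our deformation is the inverse
harmonic mean curvature flow \cite{ur,sm}, and curvature flows are used to
prove quermassintegral inequalities in, for instance, \cite{mc,gl,ahl}. The
gain from writing the flow as a rotation mean is that existence, convexity and
convergence can be read off one formula, even for nonsmooth sets. No result on
curvature flows is needed.

The last section contains two remarks on the scope of the argument.

\section{The insulating problem and parallel sets}\label{sec:red}

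We denote by $P$ the perimeter in the sense of De Giorgi, by $\omega_n$ the
volume of $B$, and by $B_R$ the ball $RB$. If $d(x)$ is the distance of $x$
from $D$, then for $t>0$
\[
D_t:=D+tB=\{d<t\}=D+t\bar B,
\]
where the last equality holds because $D$ is open.

\begin{lemma}\label{lem}
Let $R>0$ and $p(t)=P(B_{R+t})=n\omega_n(R+t)^{n-1}$. If $P(D_t)\le p(t)$ for
$0<t\le\delta$, then $I_{\beta,\delta}(D)\le I_{\beta,\delta}(B_R)$.
\end{lemma}

\begin{proof}
Define $Q>0$ and $f$ by
\[
\frac1Q=\int_0^\delta\frac{dt}{p(t)}+\frac1{\beta p(\delta)},\qquad
f(t)=1-Q\int_0^t\frac{d\tau}{p(\tau)},
\]
so that $f(0)=1$ and $f(\delta)=Q/(\beta p(\delta))$. Test \eqref{disp} with a
compactly supported Lipschitz function equal to $f(d)$ in $\bar\Omega$. Since
$|\nabla d|^2\le|\nabla d|$, and $d=\delta$ on $\de\Omega$, the coarea formula
gives
\[
I_{\beta,\delta}(D)\le
Q^2\int_0^\delta\frac{P(D_t)}{p(t)^2}\,dt
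+Q^2\frac{P(D_\delta)}{\beta p(\delta)^2}\le Q.
\]
Now let $\varphi$ be admissible for $B_R$. For almost every $\xi\in\Sph$ the
function $g(t)=\varphi((R+t)\xi)$ is absolutely continuous, and
$g(\delta)-\int_0^\delta g'\,dt=g(0)\ge1$. By the Cauchy--Schwarz inequality,
\[
Q\le\int_0^\delta g'(t)^2p(t)\,dt+\beta g(\delta)^2p(\delta).
\]
Averaging over $\xi$ and using $|g'|\le|\nabla\varphi|$, we obtain
$Q\le I_{\beta,\delta}(B_R)$.
\end{proof}

\section{The largest heat dispersion: the planar case}\label{sec:plane}

Let $U\subset\R^2$ be bounded and open. A \emph{chord} of $U$ on a line $\ell$
is a maximal open interval of $\ell$ which is contained in $U$ up to a set of
zero length. Each point of $U\cap\ell$ lies in exactly one chord. Let
$N(U,\ell)$ be the number of chords, and let $\ell_{\theta,y}$ be the line with
direction $e_\theta=(\cos\theta,\sin\theta)$ at signed distance $y$ from the
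origin. Crofton's formula states that
\begin{equation}\label{crofton}
P(U)=\int_0^\pi\!\!\int_\R N(U,\ell_{\theta,y})\,dy\,d\theta,
\end{equation}
infinite values being allowed. No regularity of $U$ is required. Indeed, the
variation of $\chi_U$ along $\ell$ is $2N(U,\ell)$, so by slicing
\cite[Section 3.11]{afp} the inner integral is half the total variation of
$\chi_U$ in the direction $e_\theta$, and
$\int_0^\pi|e_\theta\cdot\nu|\,d\theta=2$ for every unit vector $\nu$.

\begin{theorem}\label{thm:plane}
Let $D\subset\R^2$ be a bounded connected open set of finite perimeter, for
example one with piecewise $C^1$ boundary. If $D^*$ is a disk with
$P(D^*)=P(D)$, then
\[
I_{\beta,\delta}(D)\le I_{\beta,\delta}(D^*).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem} it is enough to show that, for every $t>0$,
\begin{equation}\label{per2}
P(D_t)\le P(D)+2\pi t.
\end{equation}
Fix $\theta$ and $y$, and call the line $\ell_{\theta,y+jt}$, $j\in\mathbb Z$,
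even or odd according to the parity of $j$. We claim that
\begin{equation}\label{count}
\sum_{j\text{ even}}N(D_t,\ell_{\theta,y+jt})\le
1+\sum_{j\text{ odd}}N(D,\ell_{\theta,y+jt}).
\end{equation}
Integrating \eqref{count} over $y\in(0,2t)$ and $\theta\in(0,\pi)$ gives
\eqref{per2}, by \eqref{crofton}.

To prove the claim, consider the graph whose vertices are the chords of $D_t$
on the even lines, and whose edges are the chords of $D$ on the odd lines. If
$c$ is an edge and $e$ is a unit normal to the lines, each of the intervals
$c\pm te$ lies on an even line and, up to a null set, in $D_t$. Each is
therefore contained in a vertex, and we let $c$ join these two vertices. A
connected graph with $m$ edges has at most $m+1$ vertices, so it remains to see
that this graph is connected.

For $x\in D$, let $x'$ be the projection of $x$ on a nearest even line. Since
$|x-x'|\le t$, the point $x'$ belongs to $D_t$, and hence to a vertex. Let
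$C(x)$ be the component of the graph containing this vertex. If $x$ is not on
an odd line, the projection is unique and continuous near $x$, so all nearby
points give the same vertex. If $x$ is on an odd line, it lies in an edge $c$.
Then $x$ and all nearby points project into $c+te$ or $c-te$, and the two
corresponding vertices are joined by $c$. Thus $C$ is well defined and locally
constant. As $D$ is connected, $C$ is constant.

Finally, every vertex contains some $x'$. Indeed, it contains a point
$z\in D_t$, and $z\in x+tB$ for some $x\in D$. The even line through $z$ is at
distance less than $t$ from $x$, so it contains $x'$, and the segment from $z$
to $x'$ lies in $x+tB\subset D_t$. Hence $z$ and $x'$ are in the same chord.
All vertices therefore belong to one component.
\end{proof}

\section{The case of dimension $n$}\label{sec:n}

\subsection{Preliminaries on support functions and rotations}

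We recall some standard facts; for those on convex sets see \cite{schn}. The
support function of a nonempty bounded convex set $K$ is
$h_K(\xi)=\sup_{x\in K}x\cdot\xi$, $\xi\in\Sph$. Support functions are exactly
the functions whose $1$-homogeneous extension is convex, so an average of
support functions is again one. We have
\[
h_{K+tB}=h_K+t,\qquad W_{n-1}(K)=\frac1n\int_{\Sph}h_K\h,
\]
and the perimeter of open convex sets is continuous under uniform convergence
of their support functions.

Below, $\nabla$ and $\Delta$ are taken on $\Sph$. If $h=h_K$ is smooth, then
$\nabla^2h+h\,\mathrm{Id}\ge0$. If this matrix is positive definite, then
$\de K$ is a smooth hypersurface, the point with outer normal $\nu=\xi$ is
$x=h(\xi)\xi+\nabla h(\xi)$, and the eigenvalues of the matrix are the
reciprocals of the principal curvatures $\kappa_1,\dots,\kappa_{n-1}>0$ at $x$.
Taking the trace,
\begin{equation}\label{trace}
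\Delta h(\xi)=\sum_i\frac1{\kappa_i}-(n-1)\,x\cdot\nu.
\end{equation}
If $\de K$ moves with normal velocity $v$, the derivative of the perimeter is
$\int_{\de K}Hv\h$, where $H=\sum_i\kappa_i$. For dilations this reads
\begin{equation}\label{dil}
\int_{\de K}H\,x\cdot\nu\h=(n-1)P(K).
\end{equation}

Let $E_{ij}=e_i\otimes e_j-e_j\otimes e_i$, $i<j$. We give $SO(n)$ the
bi-invariant metric for which these matrices are orthonormal, and the Haar
probability measure $d\rho$. The Laplacians of $SO(n)$ and of $\Sph$ are
\begin{equation}\label{lap}
\Delta_{SO(n)}F(\rho)=\sum_{i<j}\de_\tau^2F(\rho e^{\tau E_{ij}})\Big|_{\tau=0},
\qquad
\Delta g(\xi)=\sum_{i<j}\de_\tau^2g(e^{\tau E_{ij}}\xi)\Big|_{\tau=0}.
\end{equation}
Let $k_s(\rho)$, $s>0$, be the heat kernel of $SO(n)$ with pole at the
identity. As on any closed connected Riemannian manifold (see
\cite[Chapter VI]{ch}), it is a probability density, it is smooth in
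$(s,\rho)$, and $\de_sk_s=\Delta_{SO(n)}k_s$. It tends to the Dirac mass at the
pole as $s\to0$, and uniformly to $1$ as $s\to\infty$.

\subsection{The largest heat dispersion among convex domains}

\begin{theorem}\label{thm:n}
Let $D\subset\R^n$ be a bounded convex open set. If $D^*$ is a ball with
$W_{n-1}(D^*)=W_{n-1}(D)$, then
\[
I_{\beta,\delta}(D)\le I_{\beta,\delta}(D^*).
\]
\end{theorem}

\begin{proof}
The radius $R$ of $D^*$ is the mean value of $h_D$ on $\Sph$. By Lemma
\ref{lem} it is enough to show that, for every $t>0$,
\begin{equation}\label{pern}
P(D_t)\le P(B_{R+t}).
\end{equation}
Fix $t$, and for $s>0$ set
\[
h_s(\xi)=t+\int_{SO(n)}k_s(\rho)\,h_D(\rho\xi)\,d\rho .
\]
For every rotation $\sigma$ we have
$h_s(\sigma\xi)=t+\int k_s(\rho\sigma^{-1})h_D(\rho\xi)\,d\rho$. Hence
$h_s(\xi)$ is smooth in $(s,\xi)$, and \eqref{lap} gives
$\de_sh_s=\Delta h_s$. Since $h_s-t$ is an average of support functions, $h_s$
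is the support function of an open convex set $K_s$, and
$\nabla^2h_s+h_s\mathrm{Id}\ge t\,\mathrm{Id}$.

Thus $\de K_s$ is smooth, has positive principal curvatures, and moves with
normal velocity $\xi\cdot\de_s(h_s\xi+\nabla h_s)=\Delta h_s$. By
\eqref{trace}, \eqref{dil} and the inequality between the arithmetic and the
harmonic mean,
\[
\frac{d}{ds}P(K_s)=\int_{\de K_s}
\left[\Big(\sum_i\kappa_i\Big)\Big(\sum_i\frac1{\kappa_i}\Big)-(n-1)^2\right]
\h\ge0.
\]
Finally, $h_s$ converges uniformly to $h_D+t$ as $s\to0$, and to $R+t$ as
$s\to\infty$. So the nondecreasing function $P(K_s)$ has limits $P(D_t)$ at $0$
and $P(B_{R+t})$ at infinity, which proves \eqref{pern}.
\end{proof}

\section{Remarks}

\begin{rem}
The perimeter bounds \eqref{per2} and \eqref{pern} are limiting cases of the
theorems, so no proof can be entirely free of them. Suppose that
$\Omega=D_\delta$ has Lipschitz boundary, as it does when $D$ is convex. The
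minimizer $u_\beta$ of \eqref{disp} equals $1$ in $D$, and comparison with the
constant $1$ gives
$\int_\Omega|\nabla u_\beta|^2dx\le I_{\beta,\delta}(D)\le\beta P(\Omega)$. By
the Poincar\'e and trace inequalities, $u_\beta\to1$ in $L^2(\de\Omega)$ as
$\beta\to0$. Hence
\[
\lim_{\beta\to0}\frac{I_{\beta,\delta}(D)}{\beta}=P(D_\delta).
\]
\end{rem}

\begin{rem}
The proof of Theorem \ref{thm:plane} uses only that $P(D)\le P(D^*)$. The
theorem therefore also holds if the perimeter of a domain with slits is
understood as the length of its boundary, with the slits counted once or twice.
\end{rem}

\begin{thebibliography}{99}

\bibitem{afp} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded
variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{ahl} B. Andrews, Y. Hu, H. Li, Harmonic mean curvature flow and
geometric inequalities, arXiv:1903.05903.

\bibitem{ba} R. Barbato, Shape optimization for a nonlinear elliptic problem
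related to thermal insulation, arXiv:2207.03775.

\bibitem{ch} I. Chavel, \emph{Eigenvalues in Riemannian geometry}, Academic
Press, 1984.

\bibitem{dnt} F. Della Pietra, C. Nitsch, C. Trombetti, An optimal insulation
problem, arXiv:2005.11934.

\bibitem{gl} P. Guan, J. Li, The quermassintegral inequalities for $k$-convex
starshaped domains, \emph{Adv. Math.} 221 (2009), 1725--1732.

\bibitem{gu} T. Guillaume, Holes in planar parallel sets: an integrated
Betti-number bound and its pointwise failure, arXiv:2609.31691.

\bibitem{ha} P. Hartman, Geodesic parallel coordinates in the large,
\emph{Amer. J. Math.} 86 (1964), 705--727.

\bibitem{jx} X. Jin, J. Xiao, A unified quermassintegral approach to
quasilinear heat dispersion and loss, arXiv:2608.17693.

\bibitem{mc} J. A. McCoy, Mixed volume preserving curvature flows,
\emph{Calc. Var. Partial Differential Equations} 24 (2005), 131--154.

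\bibitem{pw} L. E. Payne, H. F. Weinberger, Some isoperimetric inequalities for
membrane frequencies and torsional rigidity, \emph{J. Math. Anal. Appl.} 2
(1961), 210--216.

\bibitem{ps} G. P\'olya, G. Szeg\H{o}, \emph{Isoperimetric inequalities in
mathematical physics}, Princeton University Press, 1951.

\bibitem{schn} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory},
second edition, Cambridge University Press, 2014.

\bibitem{sm} K. Smoczyk, A representation formula for the inverse harmonic mean
curvature flow, \emph{Elem. Math.} 60 (2005), 57--65.

\bibitem{sn} B. Sz.-Nagy, \"Uber Parallelmengen nichtkonvexer ebener Bereiche,
\emph{Acta Sci. Math. (Szeged)} 20 (1959), 36--47.

\bibitem{ur} J. I. E. Urbas, An expansion of convex hypersurfaces,
\emph{J. Differential Geom.} 33 (1991), 91--125.

\end{thebibliography}

\end{document}
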